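\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{defn*}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Random Liouville series and non-Salem sets]{Random Liouville series and non-Salem sets in Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hambrook and Yu states that, for $\tau>d/n$, the $\tau$-well approximable $n\times d$ matrices form a set of Fourier dimension $2d/(1+\tau)$. We give a short, self-contained proof of both inequalities. For the lower bound, we replace Kaufman's inductive construction by the law of a series $\sum_k 2^{-k!}Y_k$ of independent random rational matrices. At each frequency, a single term of the series gives the required decay.
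\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rate at which the Fourier transform of a measure on the well approximable matrices can decay. We begin with the definitions. Write $e(u)=e^{2\pi i u}$ and $\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$.

\begin{defn*}
For a Borel set $E\subset\RR^D$, the Fourier dimension $\dim_F E$ is the supremum of those $\beta\in[0,D]$ for which some Borel probability measure $\mu$, supported on a compact subset of $E$, satisfies $|\widehat\mu(\xi)|\ll|\xi|^{-\beta/2}$. The set is Salem if $\dim_F E$ equals its Hausdorff dimension $\Haus E$.
\end{defn*}

We identify $\RR^{nd}$ with the space of $n\times d$ matrices. Let $|\cdot|$ be the maximum norm, and let $\|y\|=\min_{r\in\ZZ^n}|y-r|$ for $y\in\RR^n$.

\begin{defn*}
For integers $d,n\geq1$ and for $\tau>0$, put
\[
E(\tau,d,n)=\{x\in\RR^{nd}:\|xq\|<|q|^{-\tau}\text{ for infinitely many }q\in\ZZ^d\setminus\{0\}\}.
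\]
\end{defn*}

Kaufman \cite{K81} proved that $E(\tau,1,1)$ is Salem for $\tau>1$. For all $d,n$ and $\tau>d/n$, Bovey and Dodson \cite{BD86} showed that
\begin{equation}\label{BD}
\Haus E(\tau,d,n)=n(d-1)+\frac{n+d}{1+\tau}.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{HY}.

\begin{thm}[Hambrook--Yu]\label{main}
For all integers $d,n\geq1$ and all $\tau>d/n$,
\[
\dim_F E(\tau,d,n)=\frac{2d}{1+\tau}.
\]
Consequently, $E(\tau,d,n)$ is Salem only when $n=d=1$.
\end{thm}

The harder half is the lower bound, which \cite{HY} quotes from Hambrook \cite{H19}. Every proof of it that we know follows Kaufman's method; see \cite{B98,W03} for $n=d=1$ and \cite{H19,CH24,HLW26} for matrices. The measure is a weak limit of products $\chi F_1\cdots F_k$, where $\chi$ is a cutoff and each $F_j$ is an average of periodic bump functions. Multiplication mixes frequencies. One therefore needs a stability lemma, showing that a new factor preserves the decay already obtained, and an inductive choice of scales.

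We add independent random matrices instead of multiplying densities. Our measure is the law of the Liouville series
\[
X=\sum_{k\geq1}2^{-k!}\,Y_k,
\]
where $Y_k$ is congruent modulo $1$ to $ab^{\top}/p$, for random integer vectors $a,b$ and a random denominator $p$. Adding an independent term cannot increase the modulus of a Fourier transform, so it suffices to estimate one term. No stability lemma, induction or weak limit is needed, and the scales are explicit. That $X$ is well approximable follows by truncating the series, as in Liouville's argument.

For the upper bound we keep the Borel--Cantelli argument of \cite{HY}. Its input there is a counting theorem for linear forms, proved using surface measures on families of hyperplanes. Here the classical Fej\'er majorant gives the required estimate in one display.

\begin{rem}
Infinite convolutions with Fourier decay go back to Salem \cite{S51} and earlier. The construction closest to ours is that of Lai, Shi and Xie \cite{LSX26}. They obtain Salem measures on specially built Cantor sets by convolving finitely supported measures, with a fixed denominator at each level. They control each factor by Weil's bound and use only a few factors at each frequency. A probabilistic precursor of their estimate for one factor is \cite[Lemma 6.2]{LP09}. Averaging over denominators is Kaufman's idea, and the use of the divisor bound for this purpose is taken from \cite{H19}. Averaging over a vector $b$ modulo $p$ is familiar from the method of good lattice points \cite{Ko59}. Our contribution is the observation that rank one matrices with random denominators give an infinite convolution that lives on $E(\tau,d,n)$ and reaches the sharp exponent.
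\end{rem}

\begin{rem}
Kaufman's method also handles inhomogeneous approximation and restricted denominators \cite{H19,CH24}. We do not treat those extensions, or the separate result of \cite{HY} on badly approximable vectors.
\end{rem}

\section{Notations and Preliminaries}

Implied constants may depend on $d$, $n$ and the fixed exponents. For matrices, $\xi\cdot x=\sum_{i,j}\xi_{ij}x_{ij}$. Thus $t\cdot xq=(tq^\top)\cdot x$ and $|tq^\top|=|t||q|$ for $t\in\RR^n$ and $q\in\RR^d$.

We use three textbook facts: the convergence Borel--Cantelli lemma, Poisson summation for functions in $C_c^\infty$, and the divisor bound. The last says that, for each $\epsilon>0$, an integer $h\geq1$ has $O_\epsilon(h^\epsilon)$ positive divisors \cite[Theorem 315]{HW}. Formula \eqref{BD} is used only to compare the two dimensions in the last sentence of Theorem \ref{main}.

The terms of our series come from the following statement, which is proved in Section \ref{last}.

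\begin{thm}\label{term}
For every integer $P\geq1$ there is a random matrix $Y$, taking finitely many values in $[0,2]^{nd}$, with the following properties.
\begin{enumerate}
\item[(a)] For each value $y$ of $Y$ there are an integer $p$ and a vector $v\in\ZZ^d$ with
\[
1\leq p\leq2P,\qquad 0<|v|\leq p^{1/d},\qquad py\in\ZZ^{nd},\qquad yv\in\ZZ^n.
\]
\item[(b)] For all $\epsilon,N>0$ and all $\xi\in\RR^{nd}$ with $|\xi|\geq1$,
\[
|\EE\,e(-\xi\cdot Y)|\ll_{\epsilon,N}|\xi|^{-N}+P^{-1}|\xi|^{\epsilon},
\]
where the implied constant does not depend on $P$.
\end{enumerate}
\end{thm}

\section{Well approximable matrices}

Part 1 below is the upper bound in Theorem \ref{main}, and Part 2 is the lower bound. Throughout, $\tau>d/n$ and $E=E(\tau,d,n)$.

\begin{proof}[Proof of Theorem \ref{main}, Part 1]
Let $\mu$ be a Borel probability measure on $\RR^{nd}$ with $|\widehat\mu(\xi)|\ll|\xi|^{-s}$ for some $s>d/(1+\tau)$. It suffices to show that $\mu(E)=0$. Since $d/(1+\tau)<n$, we may assume that $s<n$.

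Given $q\in\ZZ^d\setminus\{0\}$, put $T=\lceil|q|^\tau/(6n)\rceil$ and
\[
S(x)=T^{-n}\sum_{t\in\{0,\dots,T-1\}^n}e(t\cdot xq).
\]
If $\|xq\|<|q|^{-\tau}$, then each $t\cdot xq$ is within $1/6$ of an integer, so $\operatorname{Re}S(x)\geq1/2$. Expanding the square, we obtain
\begin{align*}
\mu\{x:\|xq\|<|q|^{-\tau}\}
&\leq4\int|S|^2\,d\mu
\leq4T^{-n}\sum_{t\in\ZZ^n,\ |t|<T}|\widehat\mu(tq^\top)|\\
&\ll T^{-n}\bigl(1+|q|^{-s}T^{n-s}\bigr)
\ll|q|^{-n\tau}+|q|^{-s(1+\tau)}.
\end{align*}
Both $n\tau$ and $s(1+\tau)$ exceed $d$, so this is summable over $q$. The Borel--Cantelli lemma gives $\mu(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
Fix $0<s<d/(1+\tau)$, and note that $2s<2nd/(n+d)\leq nd$. Put
\[
M_k=2^{k!},\qquad P_k=\lceil M_{k+1}^{\,s}\rceil.
\]
Let $Y_1,Y_2,\dots$ be independent, with $Y_k$ given by Theorem \ref{term} for $P=P_k$. Let $\mu$ be the law of $\sum_{k\geq1}Y_k/M_k$. It is supported on the set $K$ of all sums $\sum_k y_k/M_k$ in which each $y_k$ is a value of $Y_k$. This set is compact, being a continuous image of a product of finite sets.

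We first show that $K\subset E$. Let $x=\sum_k y_k/M_k\in K$, take $p_k,v_k$ from (a) for each $y_k$, and set
\[
q_k=M_k\,p_1\cdots p_{k-1}\,v_k.
\]
For $j\leq k$ the vector $y_jq_k/M_j$ is integral, by (a) and because $M_j$ divides $M_k$. Only the terms with $j>k$ remain, so $\|xq_k\|\ll|q_k|/M_{k+1}$. Since $p_j\leq4M_{j+1}^s$ and $2!+\dots+k!\leq2\cdot k!$, we have
\[
M_k\,p_1\cdots p_{k-1}\leq4^kM_k^{1+2s}=M_{k+1}^{o(1)}\qquad(k\to\infty).
\]
Hence $M_k\leq|q_k|\leq M_{k+1}^{s/d+o(1)}$. It follows that $|q_k|\to\infty$ and
\[
|q_k|^{\tau}\,\|xq_k\|\ll M_{k+1}^{\,s(1+\tau)/d-1+o(1)}\longrightarrow0.
\]
Thus $x\in E$.

Next we estimate $\widehat\mu$. Fix $0<\epsilon<1$. For $|\xi|$ large, choose $k$ with
\[
M_k\leq|\xi|^{1-\epsilon}<M_{k+1}.
\]
Then $|\xi|^\epsilon\leq|\xi/M_k|\leq|\xi|$ and $P_k\geq|\xi|^{s(1-\epsilon)}$. By independence, and by (b) with $N=s/\epsilon$,
\[
|\widehat\mu(\xi)|\leq|\EE\,e(-\xi\cdot Y_k/M_k)|\ll|\xi|^{-s}+|\xi|^{-s(1-\epsilon)+\epsilon}.
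\]
As $\epsilon$ is arbitrary, $\dim_FE\geq2s$. Letting $s\to d/(1+\tau)$ and using Part 1, we get $\dim_FE=2d/(1+\tau)$.

Finally, \eqref{BD} gives
\[
\Haus E-\dim_FE=(d-1)\Bigl(n-\frac1{1+\tau}\Bigr)+\frac{n-1}{1+\tau},
\]
which is positive unless $n=d=1$.
\end{proof}

\section{Proof of Theorem \ref{term}}\label{last}

Fix a smooth function $\phi\geq0$, supported in $[0,2]^{nd}$, such that $\sum_{z\in\ZZ^{nd}}\phi(x+z)=1$ for all $x$. For example, convolve the indicator function of $[0,1)^{nd}$ with a smooth probability density supported in $[0,1]^{nd}$.

Choose $p$ uniformly from $\{P+1,\dots,2P\}$. Given $p$, choose $a\in\{1,\dots,p\}^n$ and $b\in\{1,\dots,p\}^d$ uniformly and independently, and put $A=ab^\top/p$. Given these choices, let
\[
Y=A+z\quad\text{with probability }\phi(A+z),\qquad z\in\ZZ^{nd}.
\]
Then $Y$ takes finitely many values, all in $[0,2]^{nd}$.

\begin{proof}[Proof of (a)]
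Clearly $pY$ is integral. The cube $[0,p^{1/d}]^d$ contains more than $p$ integer vectors, so two of them have the same scalar product with $b$ modulo $p$. Their difference $v$ satisfies $0<|v|\leq p^{1/d}$ and $Yv=a\,(b\cdot v)/p+zv\in\ZZ^n$.
\end{proof}

\begin{proof}[Proof of (b)]
For $m\in\ZZ^{nd}$, averaging first over $a$ gives
\[
c(m):=\EE\,e(m\cdot A)=\EE\,e(a\cdot mb/p)=\PP(mb\equiv0\bmod p).
\]
Suppose that $m\neq0$, and pick an entry with $h=|m_{ij}|\geq1$. Once $p$ and the other coordinates of $b$ are fixed, the $i$th row of the congruence has at most $\gcd(h,p)$ solutions $b_j$. Each divisor $g$ of $h$ divides at most $2P/g$ of the possible $p$. So the divisor bound yields
\begin{equation}\label{c}
0\leq c(m)\leq\frac1P\sum_{P<p\leq2P}\frac{\gcd(h,p)}{p}
\leq\frac1{P^2}\sum_{g\mid h}g\cdot\frac{2P}{g}
\ll_\epsilon\frac{|m|^\epsilon}{P}.
\end{equation}
By Poisson summation,
\[
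\EE\,e(-\xi\cdot Y)
=\EE\sum_{z\in\ZZ^{nd}}\phi(A+z)\,e(-\xi\cdot(A+z))
=\sum_{m\in\ZZ^{nd}}c(m)\,\widehat\phi(\xi+m).
\]
The term $m=0$ is $\widehat\phi(\xi)=O_N(|\xi|^{-N})$. Since $|\xi|\geq1$, we have $|m|\leq|\xi|(1+|\xi+m|)$. By \eqref{c}, the other terms therefore contribute
\[
\ll_\epsilon\frac{|\xi|^\epsilon}{P}\sum_{m\in\ZZ^{nd}}(1+|\xi+m|)^\epsilon\,|\widehat\phi(\xi+m)|.
\]
The last sum is bounded uniformly in $\xi$, because $\widehat\phi$ is a Schwartz function.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B98} C. Bluhm, \emph{On a theorem of Kaufman: Cantor-type construction of linear fractal Salem sets}, Ark. Mat. \textbf{36} (1998), 307--316.

\bibitem{BD86} J. D. Bovey and M. M. Dodson, \emph{The Hausdorff dimension of systems of linear forms}, Acta Arith. \textbf{45} (1986), 337--358.

\bibitem{CH24} T. Cai and K. Hambrook, \emph{On the exact Fourier dimension of sets of well-approximable matrices}, arXiv:2403.19410 (2024).

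\bibitem{H19} K. Hambrook, \emph{Explicit Salem sets and applications to metrical Diophantine approximation}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4353--4376.

\bibitem{HY} K. Hambrook and H. Yu, \emph{Non-Salem sets in metric Diophantine approximation}, arXiv preprint (September 2021).

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, fifth edition, Oxford University Press, 1979.

\bibitem{HLW26} Y. He, B. Li and B. Wang, \emph{Fourier dimension for exactly approximable matrices}, arXiv:2610.23680 (2026).

\bibitem{K81} R. Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{Ko59} N. M. Korobov, \emph{The approximate computation of multiple integrals} (Russian), Dokl. Akad. Nauk SSSR \textbf{124} (1959), 1207--1210.

\bibitem{LP09} I. {\L}aba and M. Pramanik, \emph{Arithmetic progressions in sets of fractional dimension}, Geom. Funct. Anal. \textbf{19} (2009), 429--456.

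\bibitem{LSX26} C.-K. Lai, R. Shi and Y.-H. Xie, \emph{A new type of deterministic Salem sets and their spectrality}, arXiv:2609.22772 (2026).

\bibitem{S51} R. Salem, \emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension}, Ark. Mat. \textbf{1} (1951), 353--365.

\bibitem{W03} T. Wolff, \emph{Lectures on harmonic analysis}, University Lecture Series 29, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
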